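\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frc}{\mathfrak{c}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lin}{span}
\newcommand{\topInt}[1]{\operatorname{int}(#1)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
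\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Wielandt's inequality for positive maps]{Wielandt's inequality for positive maps and for homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A linear operator that preserves a proper cone is called primitive
	if one of its powers sends all non-zero vectors of the cone to interior points.
	We ask how large the first such power, the exponent of the operator, can be.
	For the standard cone in $\bbR^d$ the answer is Wielandt's bound $(d-1)^2+1$.

	Our first result is that the same bound holds for every homogeneous cone of dimension $d$.
	The proof is a dimension count for rank-one functionals on the space of operators.

	Our second and main result concerns the cone of positive semidefinite $n \times n$ matrices.
	We show that every primitive positive map has exponent at most $13n^2$.
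	The order $n^2$ is optimal.
	Thus the quantum Wielandt inequality holds for all positive maps,
	without complete positivity, a Schwarz inequality or any normalization.
\end{abstract}

\maketitle

\section{Introduction and main concepts}

Let $T$ be a linear operator on a real vector space $X$ of dimension $d < \infty$,
and suppose that $T$ preserves a proper cone $X_+$
(our notation is collected at the start of Section~\ref{sec:homogeneous}).
Perron--Frobenius theory tells us when the powers of $T$ eventually move
all non-zero vectors of $X_+$ into the interior of the cone \cite{Barker}.
This article is about how long that can take.

For the standard cone in $\bbR^d$, Wielandt's inequality \cite{Wielandt} says that $(d-1)^2+1$ steps always suffice,
and this number is best possible.
For arbitrary cones no bound in terms of $d$ exists, not even for polyhedral cones in $\bbR^3$
\cite{LoewyTam, LoewyPerlesTam}.
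One therefore studies the question for one cone, or one class of cones, at a time.

\begin{definition}[Primitivity and exponents]
	A linear operator $T: X \to X$ is called
	\begin{enumerate}[\upshape (a)]
		\item \emph{positive} if $TX_+ \subseteq X_+$;
		\item \emph{strictly positive} if $T(X_+ \setminus \{0\}) \subseteq \topInt{X_+}$;
		\item \emph{primitive} if it is positive and $T^k$ is strictly positive for some $k \ge 1$.
	\end{enumerate}
	The least $k$ in~(c) is the \emph{exponent} $\gamma(T)$ of $T$.
	The supremum of $\gamma(T)$ over all primitive $T$ is the \emph{maximal exponent} $\gamma(X_+)$ of the cone.
\end{definition}

\begin{remark}
	We use the vocabulary of operator algebras and quantum information theory.
	In parts of matrix theory, and in \cite{GlueckHoelz},
	properties~(a) and~(b) go by the names \emph{nonnegative} and \emph{positive}, respectively.
\end{remark}

\subsection*{The problem for positive maps on matrices}

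Consider the cone of positive semidefinite $n \times n$ matrices.
Sanz, P\'erez-Garc\'ia, Wolf and Cirac \cite{SPWC} proved that a primitive quantum channel has exponent $O(n^4)$.
Micha{\l}ek and Shitov \cite{MichalekShitov} lowered this to $O(n^2 \log n)$,
and Shitov \cite{Shitov} to $n^2+2n-4$.
These proofs work with products of Kraus operators, so they need complete positivity.

The question of a Wielandt inequality for maps that are merely positive goes back to \cite{SPWC}.
Rahaman \cite{Rahaman} took it up and obtained the bound $2(n-1)^2$
for trace preserving maps that satisfy the Schwarz inequality.
Aubrun and Bai \cite{AubrunBai} determined the maximal exponent of the Lorentz cones, which covers $n=2$,
and showed by an algebraic argument that the maximal exponent is finite for every $n$.
Arguments of this kind give a bound that is exponential in $n$.%
\footnote{
	The polynomials $x \mapsto \det(T^k x)$ lie in a space of dimension at most $\binom{n^2+n-1}{n}$
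	and thus satisfy a linear recurrence of that order.
}
To the best of our knowledge it has remained open whether a polynomial bound holds for all positive maps,
and what the true order of growth is.

We answer both questions.
Theorem~\ref{thm:homogeneous} states that
\begin{align*}
	\gamma(X_+) \le (d-1)^2+1
\end{align*}
for every homogeneous cone of dimension $d$.
This already gives the bound $(n^2-1)^2+1$ for positive maps on $n \times n$ matrices.
Theorem~\ref{thm:main}, our main result, states that the positive semidefinite cone satisfies
\begin{align*}
	n^2-2n+2 \le \gamma(X_+) \le 13n^2 .
\end{align*}

\subsection*{Testing against rank-one functionals}

Our starting point is an idea of Gl\"uck and H\"olz \cite{GlueckHoelz}.
They compare uniform eventual positivity of a matrix semigroup with a weak version,
in which the semigroup is tested against one pair $(x,x') \in X_+ \times X'_+$ at a time.
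To this end they move to the operator space $\calL(X)$.
The strictly positive operators form the interior of the cone of positive operators,
and the dual of this cone is generated by the rank-one functionals
\begin{align*}
	\varphi_{x,x'}: A \mapsto \langle x', Ax \rangle ;
\end{align*}
see \cite[Propositions~2.2 and~2.3]{GlueckHoelz}.
They prove that weak and uniform eventual strict positivity coincide \cite[Theorem~5.1]{GlueckHoelz},
but do not consider bounds for the waiting time.

We use this point of view quantitatively.
If $T^N$ is not strictly positive, then a single functional $\varphi_{x,x'}$ witnesses this.
Splitting $T^N$ at each intermediate time turns the witness into $N+1$ rank-one functionals.
For a homogeneous cone they are linearly independent and satisfy many linear constraints,
which yields Theorem~\ref{thm:homogeneous}.
For the positive semidefinite cone, first-order conditions at such witnesses
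produce shears that are intertwined by $T$.
A shear is also what prevents uniformity in \cite[Example~3.1]{GlueckHoelz}.
Here we count how many shears can survive a given number of steps.

\subsection*{Other earlier work that we draw on}

The first-order condition in Lemma~\ref{lem:lie}(a) is the cross-positivity of Schneider and Vidyasagar
\cite{SchneiderVidyasagar}; see also \cite{GowdaTao}.
Lemma~\ref{lem:symmetries}(b) is a coordinate-free form of a well-known property of unital positive maps:
a projection that is sent to a projection lies in the Jordan multiplicative domain \cite{Stormer}.

The plan of bounding the time during which the rank of $T^k x$ stays constant is Rahaman's \cite{Rahaman}.
His maps never decrease the rank, a property that was studied for positive maps by Gurvits \cite{Gurvits}.
A general positive map can decrease it.
We therefore replace the rank with two quantities modelled on minimum cuts in a time-expanded network
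\cite{FordFulkerson}, and handle them by the usual uncrossing technique.
The concavity argument in Lemma~\ref{lem:krylov} is familiar from controllability indices \cite{Brunovsky},
and a repeated halving of ranks also occurs, in a different form, in \cite{MichalekShitov}.

\subsection*{Outline of the article}

Section~\ref{sec:homogeneous} treats homogeneous cones.
The remaining sections prove the quadratic bound and do not rely on Theorem~\ref{thm:homogeneous}.
In Section~\ref{sec:subspaces} we state this bound and describe how a positive map acts on subspaces.
Section~\ref{sec:cuts} introduces the substitutes for the rank,
and Section~\ref{sec:tight} shows that they must grow at least once in every $13n$ steps until they are maximal.

\section{Rank-one functionals and homogeneous cones}
\label{sec:homogeneous}

\subsection*{Notation and conventions}

A convex cone $X_+ \subseteq X$ is \emph{proper} if it is closed, contains no line and has interior points.
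We write $X'$ for the dual space, $X'_+$ for the dual cone, which is again proper,
and $T'$ for the dual of an operator $T \in \calL(X)$.
The bilinear map $(x,x') \mapsto \varphi_{x,x'}$ identifies $X \otimes X'$ with $\calL(X)'$.

An operator $S$ is strictly positive if and only if $\varphi_{x,x'}(S) > 0$
for all non-zero $x \in X_+$ and $x' \in X'_+$.
Hence $T'$ is primitive whenever $T$ is.
A primitive operator annihilates no non-zero vector of $X_+$,
so $T^k$ is strictly positive for every $k \ge \gamma(T)$.

The cone $X_+$ is \emph{homogeneous} if the Lie group of all linear bijections of $X$ that map $X_+$ onto itself
acts transitively on $\topInt{X_+}$.
We denote the Lie algebra of this group by $\frg \subseteq \calL(X)$.
The standard cone, the Lorentz cones, the positive semidefinite cones and their direct sums are all homogeneous.

\subsection*{Wielandt's bound}

\begin{theorem}
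	\label{thm:homogeneous}
	If $X_+$ is a homogeneous proper cone in a space of dimension $d \ge 1$,
	then every primitive operator $T$ satisfies $\gamma(T) \le (d-1)^2+1$.
\end{theorem}

The standard cone shows that the bound is optimal for every $d$.
The proof needs two classical facts, whose short proofs we include.

\begin{lemma}
	\label{lem:perron}
	Let $T$ be primitive.
	After multiplying $T$ by a suitable positive number, there are $u \in \topInt{X_+}$ and $u' \in \topInt{X'_+}$
	such that $\ker(\id - T) = \bbR u$ and $T'u' = u'$.
\end{lemma}

\begin{proof}
	Brouwer's theorem, applied to a base of the cone, gives an eigenvector $u \in X_+$ with a positive eigenvalue,
	which we scale to be $1$.
	Every non-zero fixed vector in $X_+$ is interior, by primitivity.
	In the same way $T'$ has an eigenvector $u' \in \topInt{X'_+}$,
	and its eigenvalue is $1$ because $\langle u',u \rangle > 0$.
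	If $Tv = v \neq 0$, the line $u + \bbR v$ meets the boundary of $X_+$ in a fixed vector.
	This vector must be $0$, so $v \in \bbR u$.
\end{proof}

\begin{lemma}
	\label{lem:lie}
	Let $X_+$ be homogeneous.
	\begin{enumerate}[\upshape (a)]
		\item If $x \in X_+$ and $x' \in X'_+$ satisfy $\langle x',x \rangle = 0$, then $\varphi_{x,x'}$ vanishes on $\frg$.
		\item If $x \in \topInt{X_+}$, then $\frg x = X$.
		So $\varphi_{x,y'}$ does not vanish on $\frg$ for any non-zero $y' \in X'$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) For $A \in \frg$ the function $t \mapsto \langle x', e^{tA}x \rangle$ is nonnegative on $\bbR$ and zero at $t=0$.
	Its derivative at $0$ is $\varphi_{x,x'}(A)$.

	(b) The orbit map of a transitive Lie group action is a submersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
	Normalize $T$ and choose $u,u'$ as in Lemma~\ref{lem:perron}.
	We may assume that $N := \gamma(T)-1 \ge 1$.
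	There are non-zero $x \in X_+$ and $x' \in X'_+$ with $\langle x', T^N x \rangle = 0$.
	For $0 \le k \le N$ set
	\begin{align*}
		x_k := T^k x, \qquad x'_k := (T')^{N-k}x', \qquad \varphi_k := \varphi_{x_k,x'_k} .
	\end{align*}
	We have $\langle u',x_k \rangle = \langle u',x \rangle > 0$ and $\langle x'_k,u \rangle = \langle x',u \rangle > 0$,
	so $\varphi_k \neq 0$.
	Since $\langle x'_k,x_k \rangle = 0$, each $\varphi_k$ vanishes on $\frg$ by Lemma~\ref{lem:lie}(a).

	We claim that $\varphi_0,\dots,\varphi_N$ are linearly independent.
	Otherwise there is a relation $\sum_{k=a}^b c_k \varphi_k = 0$ with $a<b$ and $c_a, c_b \neq 0$.
	Evaluating it at the operators $y \mapsto \langle u',y \rangle v$, for $v \in X$, gives $\sum_{k=a}^b c_k x'_k = 0$.
	Therefore
	\begin{align*}
		Y := \lin\{x'_{a+1},\dots,x'_b\} = \lin\{x'_a,\dots,x'_{b-1}\} .
	\end{align*}
	As $T'x'_{k+1} = x'_k$, the operator $T'$ maps $Y$ onto itself.
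	Let $R$ be the inverse of $T'|_Y$.
	The operator $T \otimes R$ on $X \otimes Y \subseteq \calL(X)'$ sends $\varphi_k$ to $\varphi_{k+1}$ for $a \le k < b$.
	By the relation, it thus leaves $\lin\{\varphi_a,\dots,\varphi_{b-1}\}$ invariant.
	Consequently
	\begin{align*}
		(T \otimes R)^j \varphi_a = \varphi_{T^j x_a,\, R^j x'_a}
	\end{align*}
	vanishes on $\frg$ for every $j \ge 0$.
	But $R^j x'_a \neq 0$, and $T^j x_a$ is interior for large $j$.
	This contradicts Lemma~\ref{lem:lie}(b) and proves the claim.

	Now let $\frc \subseteq \calL(X)$ be the commutant of $T$.
	As for every linear operator, $\dim \frc \ge d$.
	Moreover, $\frc u \subseteq \ker(\id - T) = \bbR u$, whereas $\frg u = X$.
	So evaluation at $u$ maps $(\frg+\frc)/\frc$ onto $X/\bbR u$, and hence
	\begin{align*}
		\dim(\frg + \frc) \ge 2d-1 .
	\end{align*}
	For $C \in \frc$ the number $\varphi_k(C) = \langle x', C T^N x \rangle$ does not depend on $k$.
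	Thus the $N$ linearly independent functionals $\varphi_1 - \varphi_0, \dots, \varphi_N - \varphi_0$ vanish on $\frg+\frc$.
	It follows that $N \le d^2-(2d-1) = (d-1)^2$.
\end{proof}

\section{Positive maps and their action on subspaces}
\label{sec:subspaces}

From now on $\bbK \in \{\bbR,\bbC\}$ and $H := \bbK^n$ with $n \ge 1$.
The space $X$ consists of the self-adjoint operators on $H$, and $X_+$ of the positive semidefinite ones.
The interior points of $X_+$ are its elements with range $H$.

\begin{theorem}
	\label{thm:main}
	Every primitive positive map $T: X \to X$ satisfies $\gamma(T) \le 13n^2$.
	Hence $n^2-2n+2 \le \gamma(X_+) \le 13n^2$.
\end{theorem}

The lower bound comes from the classical case.

\begin{example}[The order $n^2$ is attained]
	There is a primitive map on $X$ with exponent $n^2-2n+2$.
	Take a nonnegative $n \times n$ matrix $(a_{ij})$ that attains Wielandt's bound,
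	and let $Tx$ be the diagonal matrix with entries $\sum_j a_{ij}x_{jj}$.
	Then $T^k$ is strictly positive if and only if all entries of the $k$-th power of $(a_{ij})$ are positive.
\end{example}

The proof of the upper bound is completed in Section~\ref{sec:tight}.
Until then we fix a primitive map $T$ on $X$.
Subspaces of $H$ and their dimensions are taken over $\bbK$ unless we say otherwise.

\subsection*{The induced map on subspaces}

For $x,y \in X_+$ one has $\ran(x+y) = \ran x + \ran y$,
and $\ran x \subseteq \ran y$ holds if and only if $x \le cy$ for some $c>0$.
So there is a well-defined map $\tau$ on the set of subspaces of $H$ with
\begin{align*}
	\tau(\ran x) = \ran(Tx) \qquad \text{for all } x \in X_+ .
\end{align*}
It is monotone and satisfies $\tau(V+W) = \tau V + \tau W$.
The exponent $\gamma(T)$ is the least $k \ge 1$ such that $\tau^k V = H$ for all $V \neq 0$.

\begin{lemma}
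	\label{lem:basic}
	Let $V \neq 0$ be a subspace of $H$.
	\begin{enumerate}[\upshape (a)]
		\item We have $\tau V \neq 0$ and $\tau H = H$.
		\item If $\tau^q V \subseteq V$ for some $q \ge 1$, then $V = H$.
		\item We have $V + \tau V + \dots + \tau^{n-1}V = H$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Assertions (a) and (b) hold because $\tau^k V = H$ for all large $k$.
	The partial sums in~(c) grow strictly until they become $\tau$-invariant, and then they equal $H$ by~(b).
\end{proof}

\subsection*{Tracks and symmetries}

\begin{definition}[Tracks and symmetries]
	Let $\ell \ge 0$ be an integer.
	\begin{enumerate}[\upshape (a)]
		\item A \emph{track} of length $\ell$ is a sequence $V = (V_0,\dots,V_\ell)$ of subspaces of $H$
		with $\tau V_k \subseteq V_{k+1}$ for all $k<\ell$.
		\item Two tracks $V,W$ of length $\ell$ are \emph{complementary} if $H = V_k \oplus W_k$ for all $k$.
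		\item A \emph{symmetry} of length $\ell$ is a sequence $(g_0,\dots,g_\ell)$ of invertible linear maps on $H$
		such that $\tau(g_k Y) = g_{k+1}\tau Y$ for all $k<\ell$ and all subspaces $Y$.
	\end{enumerate}
\end{definition}

Termwise sums and intersections of tracks of equal length are tracks,
and so is every block of consecutive terms of a track.
When we combine tracks of different lengths, we truncate the longer ones at the end.
If one term of a track is non-zero, then so are all later terms.

The symmetries of length $\ell$ form a group under termwise multiplication.
Their first terms therefore form a group, which we call $G_\ell$.
Note that $G_{\ell+1} \subseteq G_\ell$, and that every symmetry of length $\ell$ satisfies $g_k \in G_{\ell-k}$.

The next lemma is the only further place where we use that $\tau$ comes from a positive linear map.

\begin{lemma}
	\label{lem:symmetries}
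	Let $V,W$ be complementary tracks of length $\ell$, and let $E_k$ be the projection onto $V_k$ along $W_k$.
	\begin{enumerate}[\upshape (a)]
		\item We have $\tau V_k = V_{k+1}$ and $\tau W_k = W_{k+1}$ for all $k<\ell$.
		\item For each real $t \neq 0$ the sequence $(\id + (t-1)E_k)_k$ is a symmetry.
		\item Let $U$ be another track that is complementary to $W$.
		Let $Z_k$ be the unique linear map $H \to W_k$ that vanishes on $W_k$ and satisfies $U_k = (\id+Z_k)V_k$.
		Then $(\id + tZ_k)_k$ is a symmetry for each $t \in \bbR$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) This follows from $\tau V_k + \tau W_k = \tau H = H$.

	(b) Fix $k<\ell$ and put $g := \id+(t-1)E_k$ and $h := \id+(t-1)E_{k+1}$.
	It suffices to show that
	\begin{align}
		\label{eq:intertwining}
		T(gxg^*) = h\,T(x)\,h^* \qquad \text{for all } x \in X,
	\end{align}
	since we can then take ranges for $x \in X_+$.
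	The space $X$ is spanned by the operators $vv^*$, $ww^*$ and $vw^*+wv^*$ with $v \in V_k$ and $w \in W_k$.
	The map $x \mapsto gxg^*$ multiplies them by $t^2$, $1$ and $t$, respectively.
	As $T(vv^*)$ has range in $V_{k+1}$ and $T(ww^*)$ has range in $W_{k+1}$,
	formula~\eqref{eq:intertwining} holds for the first two types.

	Let $x = vw^*+wv^*$ and $y \perp V_{k+1}$.
	The function
	\begin{align*}
		s \mapsto y^*\, T\big((v+sw)(v+sw)^*\big)\, y
	\end{align*}
	is nonnegative on $\bbR$ and vanishes at $0$.
	So its derivative $y^*T(x)y$ at $0$ vanishes as well.
	Write $E := E_{k+1}$ and $F := \id - E$.
	Since $F^*$ has range $V_{k+1}^\perp$, we have shown that $F\,T(x)F^* = 0$.
	Exchanging the roles of $V$ and $W$ gives $E\,T(x)E^* = 0$.
	Hence $T(x) = E\,T(x)F^* + F\,T(x)E^*$, and thus $h\,T(x)h^* = t\,T(x)$, as required.

	(c) The projection onto $U_k$ along $W_k$ is $E_k+Z_k$.
	For real $s \neq 0$ one checks on $V_k$ and on $W_k$ that
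	\begin{align*}
		\big(\id + (s-1)(E_k+Z_k)\big)\big(\id + (s^{-1}-1)E_k\big) = \id + (1-s^{-1})Z_k .
	\end{align*}
	By (b) this proves the assertion for $t \neq 1$.
	For $t=1$ use $\id+Z_k = (\id+\frac12 Z_k)^2$.
\end{proof}

\section{Cuts and tight tracks}
\label{sec:cuts}

The dimension can go up and down along a track.
We now construct two integer-valued functions that cannot go down.

\subsection*{Two substitutes for the dimension}

For subspaces $A,B \subseteq H$ define
\begin{align*}
	\delta(A,B) := \dim(\tau A + B) - \dim B .
\end{align*}
This number is nonnegative, increases with $A$, and vanishes if and only if $\tau A \subseteq B$.
The \emph{cost} of a sequence $C = (C_0,\dots,C_m)$ of subspaces, where $m \ge 1$, is
\begin{align*}
	c(C) := \sum_{k=0}^{m-1} \delta(C_k,C_{k+1}) .
\end{align*}
The sequences of cost $0$ are precisely the tracks.
For sequences of equal length we have
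\begin{align}
	\label{eq:submodular}
	c(C+C') + c(C \cap C') \le c(C) + c(C') .
\end{align}
Indeed, if $Y = \tau A+B$ and $Y' = \tau A'+B'$, then
\begin{align*}
	\tau(A+A') + (B+B') = Y+Y'
	\quad \text{and} \quad
	\tau(A \cap A') + (B \cap B') \subseteq Y \cap Y' .
\end{align*}
So \eqref{eq:submodular} follows, step by step, from the dimension formula for the pairs $Y,Y'$ and $B,B'$.

Let $D(A,B)$ be the least cost of a sequence of any length that starts at $A$ and ends at $B$.
Concatenation shows that $D$ satisfies the triangle inequality.
We set
\begin{align*}
	\rho := D(H,0), \qquad \mu(A) := D(A,0), \qquad \nu(A) := \rho - D(H,A) .
\end{align*}
For orientation, suppose that $\dim \tau A \ge \dim A$ for all $A$.
Then a telescoping sum shows that $\rho = n$, $\nu(A) = \dim A$ and $\mu(A) = \dim \tau A$.
In general the following properties remain.

\begin{proposition}
	\label{prop:potentials}
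	Let $A,B$ be subspaces of $H$.
	\begin{enumerate}[\upshape (a)]
		\item We have $1 \le \rho \le n$ and $\nu(A) \le \mu(A) \le \rho$.
		If $A \subseteq B$, then $\mu(A) \le \mu(B)$.
		\item We have $\mu(A) = 0$ if and only if $A=0$, and $\nu(A) = \rho$ if and only if $A=H$.
		Moreover, $\nu(0) = 0$ and $\mu(H) = \rho$.
		\item If $\tau A \subseteq B$, then $\mu(A) \le \mu(B)$ and $\nu(A) \le \nu(B)$.
		\item The function $\mu$ is submodular and $\nu$ is supermodular:
		\begin{align*}
			\mu(A+B) + \mu(A \cap B) & \le \mu(A) + \mu(B), \\
			\nu(A+B) + \nu(A \cap B) & \ge \nu(A) + \nu(B).
		\end{align*}
	\end{enumerate}
\end{proposition}

\begin{proof}
	(b) A track that starts at a non-zero subspace never reaches $0$,
	and a track that starts at $H$ stays there, by Lemma~\ref{lem:basic}(a).
	The remaining claims are immediate from the definitions.

	(a) We have $\rho \ge 1$ by (b), and $\rho \le \delta(H,0) = n$.
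	The triangle inequality gives $\rho \le D(H,A) + D(A,0)$, that is, $\nu(A) \le \mu(A)$.
	The function $\mu$ is monotone because $\delta$ increases with its first argument.
	In particular $\mu(A) \le \mu(H) = \rho$.

	(c) Use $D(A,B) = 0$ and the triangle inequality.

	(d) At no cost, we can append copies of $0$ to a sequence that ends at $0$,
	and put copies of $H$ in front of a sequence that starts at $H$.
	So we may choose the minimizing sequences for $A$ and $B$ of equal length and apply~\eqref{eq:submodular}.
\end{proof}

\subsection*{The smallest optimal cut}

By a \emph{cut} we mean a sequence $(C_k)_{k \ge 0}$ of subspaces with $C_0 = H$ and $C_k = 0$ for all large $k$.
Every cut has cost at least $\rho$.
We call it \emph{optimal} if its cost is $\rho$.

\begin{proposition}
	\label{prop:cut}
	There are an integer $1 \le M \le n$ and an optimal cut $B$ with
	\begin{align*}
		H = B_0 \supsetneq B_1 \supsetneq \dots \supsetneq B_M = 0
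	\end{align*}
	such that the following assertions hold.
	\begin{enumerate}[\upshape (a)]
		\item Every symmetry $(g_0,\dots,g_M)$ satisfies $g_k B_k = B_k$ for all $k \le M$.
		\item Every track $(V_0,\dots,V_M)$ satisfies $\mu(V_0) \le \nu(V_M)$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Choose an optimal cut $B$ for which $\sum_k \dim B_k$ is minimal.
	By \eqref{eq:submodular} the intersection of two optimal cuts is optimal,
	so $B$ is termwise contained in every optimal cut.
	Comparison with the optimal cut $(H,B_0,B_1,\dots)$ gives $B_{k+1} \subseteq B_k$.
	If $B_{k+1} = B_k \neq 0$, we could delete one of these terms without raising the cost, contrary to the choice of $B$.
	So $B$ decreases strictly until it reaches $0$ at an index $M \le n$.

	(a) We have $\delta(g_kB_k, g_{k+1}B_{k+1}) = \delta(B_k,B_{k+1})$.
	So the terms $g_kB_k$, followed by zeros, form an optimal cut.
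	It contains $B$ and has the same dimensions as $B$.

	(b) The sequence $B \cap V$ leads from $V_0$ to $0$, and $B+V$ leads from $H$ to $V_M$.
	Hence \eqref{eq:submodular} gives $D(V_0,0) + D(H,V_M) \le c(B)+c(V) = \rho$.
\end{proof}

We keep $B$ and $M$ fixed for the rest of the proof.

\subsection*{Tight tracks}

By Proposition~\ref{prop:potentials}, every track $V$ of length $\ell$ satisfies
\begin{align*}
	\nu(V_0) \le \nu(V_k) \le \mu(V_k) \le \mu(V_\ell) \qquad \text{for } 0 \le k \le \ell .
\end{align*}

\begin{definition}[Tightness and weight]
	A track $V$ of length $\ell$ is \emph{tight} if $\nu(V_0) = \mu(V_\ell)$.
	In this case the common value of all $\nu(V_k)$ and $\mu(V_k)$ is called its \emph{weight} $\wt V$.
	A tight track is \emph{non-trivial} if $0 < \wt V < \rho$.
\end{definition}

Every block of consecutive terms of a tight track is tight and has the same weight.
The weight is monotone with respect to inclusion.
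If $\wt V = 0$, then all terms of $V$ are $0$, and if $\wt V = \rho$, then all terms are $H$.
If $V$ is non-trivial, then none of its terms is $0$ or $H$.

\begin{lemma}
	\label{lem:modular}
	Let $U,V,W$ be tight tracks of the same length $\ell$.
	\begin{enumerate}[\upshape (a)]
		\item The tracks $V+W$ and $V \cap W$ are tight, and
		\begin{align*}
			\wt(V+W) + \wt(V \cap W) = \wt V + \wt W .
		\end{align*}
		\item Assume that $V \cap W = 0$, that $\wt U = \wt V = e$,
		and that each $U_k$ is the graph $\{v+Z_kv : v \in V_k\}$ of a linear map $Z_k: V_k \to W_k$.
		Then $(\ker Z_k)_k$ and $(\ran Z_k)_k$ are tight tracks whose weights add up to $e$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) Proposition~\ref{prop:potentials} gives
	\begin{align*}
		\nu(V_0)+\nu(W_0)
		& \le \nu(V_0+W_0) + \nu(V_0 \cap W_0) \\
		& \le \mu(V_\ell+W_\ell) + \mu(V_\ell \cap W_\ell)
		\le \mu(V_\ell) + \mu(W_\ell) .
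	\end{align*}
	The outer terms are equal.
	Since the middle inequality holds for each of the two summands separately, the claim follows.

	(b) The two sequences are $K := U \cap V$ and $R := (U+V) \cap W$, so they are tight by~(a).
	From $U+V = V \oplus R$ we get $2e - \wt K = \wt(U+V) = e + \wt R$.
\end{proof}

\section{The length of tight tracks}
\label{sec:tight}

Theorem~\ref{thm:main} will follow quickly from the next result.

\begin{theorem}
	\label{thm:tight}
	Every non-trivial tight track has length less than $12n$.
\end{theorem}

We shall show that a long non-trivial tight track gives rise to another one
that has at most half the weight and is only a little shorter.
The first lemma achieves this unless consecutive terms of the track decompose $H$ into a direct sum.
The second lemma deals with the remaining case.

\begin{lemma}
	\label{lem:krylov}
	Let $V$ be a non-trivial tight track of weight $e$ and length $\ell \ge 4n$.
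	Then at least one of the following assertions holds.
	\begin{enumerate}[\upshape (i)]
		\item There is a tight track of some weight $1 \le e' \le e/2$ and of length at least $\ell - 2\rho/e'$.
		\item The number $p := \rho/e$ is an integer, $p \ge 2$, and
		\begin{align}
			\label{eq:frame}
			H = V_k \oplus V_{k+1} \oplus \dots \oplus V_{k+p-1} \qquad \text{for } 0 \le k \le \ell-p+1 .
		\end{align}
	\end{enumerate}
\end{lemma}

\begin{proof}
	For $1 \le j \le n$ let $S^j_k := V_k + \dots + V_{k+j-1}$, and let $S^0_k := 0$.
	For $j \ge 1$ the track $S^j$ is tight and has length $\ell-j+1$.
	Put $s_j := \wt S^j$.
	Then $s_0=0$ and $s_1=e$, and $s_n = \rho$ by Lemma~\ref{lem:basic}(c).
	Since
	\begin{align*}
		S^j_k + S^j_{k+1} = S^{j+1}_k
		\quad \text{and} \quad
		S^j_k \cap S^j_{k+1} \supseteq S^{j-1}_{k+1},
	\end{align*}
	Lemma~\ref{lem:modular}(a) gives $s_{j+1}+s_{j-1} \le 2s_j$.
	So the increments $s_j - s_{j-1}$ are non-increasing.
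	Let $p \ge 2$ be the least index with $s_p = \rho$ and put $f := s_p - s_{p-1}$.
	Then $1 \le f \le e$ and $pf \le \rho$.
	We distinguish three cases.

	Suppose that $f=e$.
	Then the first $p$ increments all equal $e$, so $\rho = pe$.
	For $j<p$ the tight track $(S^j_k \cap V_{k+j})_k$ has weight $s_j+e-s_{j+1} = 0$ and thus vanishes.
	This gives~(ii).

	Suppose that $e/2<f<e$.
	The tight track $(S^{p-1}_k \cap V_{k+p-1})_k$ has weight $e' := e-f$ and length $\ell-p+1$.
	As $1 \le e' < e/2 < f$ and $p \le \rho/f \le \rho/e'$, assertion~(i) holds.

	Finally, suppose that $f \le e/2$.
	Then $W := S^{p-1}$ is a non-trivial tight track of weight $\rho-f$ and length $\ell-p+2 \ge n$.
	For $1 \le j \le n$ let $I^j_k := W_k \cap \dots \cap W_{k+j-1}$, let $I^0_k := H$, and put $t_j := \rho - \wt I^j$.
	We have $\tau^i I^n_0 \subseteq W_{n-1} \neq H$ for $0 \le i \le n-1$, so $I^n_0 = 0$ by Lemma~\ref{lem:basic}(c).
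	Hence $t_0=0$, $t_1=f$ and $t_n=\rho$.
	The relations
	\begin{align*}
		I^j_k \cap I^j_{k+1} = I^{j+1}_k
		\quad \text{and} \quad
		I^j_k + I^j_{k+1} \subseteq I^{j-1}_{k+1}
	\end{align*}
	show as before that the increments $t_j-t_{j-1}$ are non-increasing.
	Let $q \ge 2$ be the least index with $t_q=\rho$.
	Then $I^{q-1}$ has weight $e' := t_q-t_{q-1}$, where $1 \le e' \le f$ and $qe' \le \rho$.
	Its length is $\ell-p-q+4 \ge \ell - 2\rho/e'$, so (i) holds.
\end{proof}

\begin{lemma}
	\label{lem:frame}
	Let $V$ be a non-trivial tight track of weight $e$ and length $\ell \ge 4n$
	that satisfies assertion~\textup{(ii)} of Lemma~\ref{lem:krylov}.
	Then there is a tight track of some weight $1 \le e' \le e/2$ and of length at least $\ell - 2p - 4n/p$.
\end{lemma}

\begin{proof}
	Put $m := \ell-p$ and $m' := \ell-2p$.
	As $p \le n$, we have $m' \ge 2n$.
	For $0 \le a \le p$ consider the tight track $V^a := (V_{k+a})_{0 \le k \le m}$ of weight $e$.
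	For $0 \le b \le p-1$ let $W^b$ be the sum of the tracks $V^a$ with $0 \le a \le p-1$ and $a \neq b$.
	It is tight, has weight $\rho-e$ and is complementary to $V^b$.
	By Lemma~\ref{lem:symmetries}(a), $\tau$ maps each term of $V^b$ or $W^b$ onto the next one.

	\smallskip
	\emph{Step 1: the components of $V^p$.}
	By \eqref{eq:frame} the track $V^p$ is also complementary to $W^0$.
	So, in the notation of Lemma~\ref{lem:symmetries}(c), we have $V_{k+p} = (\id+Z_k)V_k$ for $0 \le k \le m$.
	Write $Z_k = Z^1_k + \dots + Z^{p-1}_k$, where $Z^a_k$ maps $V_k$ into $V_{k+a}$ and vanishes on $W^0_k$.
	The subspaces $U^a_k := (\id+Z^a_k)V_k$ satisfy
	\begin{align*}
		U^a = \Big(V^p + \sum_{1 \le b \le p-1,\ b \neq a} V^b\Big) \cap (V^0+V^a) .
	\end{align*}
	Hence $U^a$ is a tight track.
	It is complementary to $W^0$ and thus has weight $e$.

	Apply Lemma~\ref{lem:modular}(b) to the maps $Z^a_k: V_k \to V_{k+a}$.
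	If, for some $a$, both the track of kernels and the track of ranges have positive weight,
	then one of them has weight at most $e/2$ and we are done.
	So we may assume that, for each $a$, the maps $Z^a_k$ are either all zero or all injective on $V_k$.
	In the latter case the track of ranges has weight $e$.
	Its sum with $W^a$ then has weight $\rho$ and so equals $H$.
	Thus each $Z^a_k: V_k \to V_{k+a}$ is bijective in this case.

	Let $\Sigma$ be the set of those $a \in \{1,\dots,p-1\}$ for which these maps are bijective,
	and let $q$ be the greatest common divisor of $\Sigma \cup \{p\}$.
	The subspace $Y := V_0 + V_q + \dots + V_{p-q}$ contains $V_p$, and therefore $\tau^q Y \subseteq Y$.
	By Lemma~\ref{lem:basic}(b) we have $Y=H$, so $q=1$.
	In other words, $\Sigma$ generates $\bbZ/p\bbZ$.

	\smallskip
	\emph{Step 2: every permutation of the summands $V_0,\dots,V_{p-1}$ is induced by an element of $G_{m'}$.}
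	Let $a \in \Sigma$.
	Denote by $\tilde Z^a_k$ the map that inverts $Z^a_k$ on $V_{k+a}$ and vanishes on $W^a_k$.
	The track $U^a$ is complementary to both $W^0$ and $W^a$, and $U^a_k = (\id+\tilde Z^a_k)V_{k+a}$.
	By Lemma~\ref{lem:symmetries}(c), the maps
	\begin{align*}
		s^a_k := (\id+Z^a_k)(\id-\tilde Z^a_k)(\id+Z^a_k)
	\end{align*}
	form a symmetry of length $m$.
	The map $s^a_k$ acts as $Z^a_k$ on $V_k$, as $-\tilde Z^a_k$ on $V_{k+a}$,
	and as the identity on the other summands in~\eqref{eq:frame}.

	The maps $u_k := \id+Z_k$ also form a symmetry of length $m$.
	Since $u_k$ sends $V_k$ onto $V_{k+p}$ and fixes $V_{k+1},\dots,V_{k+p-1}$,
	the product $h_k := u_{k-1} \cdots u_0$ sends $V_{b \bmod p}$ onto $V_b$ for $k \le b \le k+p-1$.
	Hence, for $0 \le k \le p-1$, the map $h_k^{-1}s^a_k h_k$ belongs to $G_{m'}$
	and permutes $V_0,\dots,V_{p-1}$ by the transposition of the residues $k$ and $k+a$ modulo $p$.
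	Because $\Sigma$ generates $\bbZ/p\bbZ$, these transpositions are the edges of a connected graph on $\bbZ/p\bbZ$.
	So they generate the symmetric group.

	In particular, $V_0,\dots,V_{p-1}$ all have dimension $r := n/p$.

	\smallskip
	\emph{Step 3: we have $M \le r$.}
	Let $k \le M$.
	By Lemma~\ref{lem:symmetries}(b) and Proposition~\ref{prop:cut}(a),
	the subspace $B_k$ is invariant under the projections that belong to the decomposition~\eqref{eq:frame}.
	So
	\begin{align*}
		B_k = \bigoplus_{a=0}^{p-1} (B_k \cap V_{k+a}) .
	\end{align*}
	Let $\pi$ be a permutation of $\{0,\dots,p-1\}$.
	Since $M \le m'$, Step~2 provides a symmetry $(g_0,\dots,g_M)$ with $g_0V_a = V_{\pi(a)}$ for all $a$.
	Applying $\tau^k$ gives $g_kV_{k+a} = V_{k+\pi(a)}$, while $g_kB_k = B_k$.
	Hence the $p$ summands of $B_k$ have equal dimension.
	The dimensions of $B_0,\dots,B_M$ are thus multiples of $p$ that decrease strictly from $n$ to $0$,
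	and the claim follows.

	\smallskip
	\emph{Step 4: the spaces of shears.}
	Let $0 \le j \le m'$, and let $a \neq b$ be in $\{0,\dots,p-1\}$.
	Define $\calZ^{ab}_j$ as the set of all linear maps $Z$ on $H$
	that send $V_b$ into $V_a$, vanish on $W^b_0$, and satisfy $\id+Z \in G_j$.

	Take $Z \in \calZ^{ab}_j$ and a symmetry $(g_0,\dots,g_j)$ with $g_0 = \id+Z$.
	Put
	\begin{align}
		\label{eq:graph-track}
		U_k := \tau^k(g_0V_b) = g_kV_{k+b} \qquad \text{for } 0 \le k \le j .
	\end{align}
	From $g_0W^b_0 = W^b_0$ we get $g_kW^b_k = W^b_k$.
	So $U$ is a track that is complementary to $W^b$.
	Moreover, $U_k \subseteq V_{k+a}+V_{k+b}$.
	Hence $U_k = (\id+Z^{(k)})V_{k+b}$ for a map $Z^{(k)}$ that sends $V_{k+b}$ into $V_{k+a}$ and vanishes on $W^b_k$,
	and $Z^{(0)} = Z$.
	By Lemma~\ref{lem:symmetries}(c), the sequence $(\id+tZ^{(k)})_{0 \le k \le j}$ is a symmetry for every real $t$.

	It follows that $\calZ^{ab}_j$ is closed under multiplication by real numbers.
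	It is also closed under addition, since $(\id+Z)(\id+Z') = \id+Z+Z'$ for any two of its elements.
	So it is a real vector space.
	By conjugating with the maps from Step~2, we see that its real dimension $d_j$ does not depend on $(a,b)$.
	Clearly $\calZ^{ab}_{j+1} \subseteq \calZ^{ab}_j$.
	Finally, $Z^a_0 \in \calZ^{a0}_j$ for all $1 \le a \le p-1$ and $j \le m'$.
	As $\Sigma$ is non-empty, this gives $d_{m'} \ge 1$.

	\smallskip
	\emph{Step 5: we have $d_j > d_{j+1}$ for all $j<m'$.}
	Assume instead that $\calZ^{ab}_j = \calZ^{ab}_{j+1}$ for all $a \neq b$.
	Let $\Gamma \subseteq G_j$ be the group generated by all maps $\id+Z$, where $Z$ lies in one of these spaces.
	It contains $u_0 = \prod_{a=1}^{p-1}(\id+Z^a_0)$.

	Consider a generator $g = \id+Z$ with $Z \in \calZ^{ab}_{j+1}$, and let $g' := \id+Z^{(1)}$.
	By Step~4 we have $g' \in G_j$ and
	\begin{align}
		\label{eq:successor}
		\tau(gY) = g'\tau Y \qquad \text{for all subspaces } Y .
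	\end{align}
	The map $Z^{(1)}$ sends $V_{b+1}$ into $V_{a+1}$ and vanishes on the other summands of $H = V_1 \oplus \dots \oplus V_p$.
	Therefore $u_0^{-1}Z^{(1)}u_0 \in \calZ^{a+1,b+1}_j$, where the upper indices are read modulo $p$.
	This shows that $g' \in \Gamma$.

	The set of generators is closed under inversion.
	By taking products, we find for every $g \in \Gamma$ an element $g' \in \Gamma$ that satisfies~\eqref{eq:successor}.
	Since $\tau V_a = V_{a+1}$ and $V_p = u_0V_0$, the family
	\begin{align*}
		\{ gV_a : g \in \Gamma,\ 0 \le a \le p-1 \}
	\end{align*}
	is mapped into itself by $\tau$.
	All its members have dimension $r$, and $0<r<n$.
	This contradicts the primitivity of $T$.

	\smallskip
	\emph{Step 6: a singular shear.}
	Let $j := m'-2r$.
	Note that $j \ge n \ge 2r \ge 2M$.
	Steps~4 and~5 give $d_j \ge 2r+1$, while the real dimension of $V_1$ is at most $2r$.
	So, for a fixed non-zero $v \in V_0$, there is a non-zero $Z \in \calZ^{1,0}_j$ with $Zv=0$.
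	Let $U$ be the associated track from~\eqref{eq:graph-track}.
	Its terms are the graphs of the maps $Z^{(k)}: V_k \to V_{k+1}$.
	The kernels and the ranges of these maps form the tracks
	\begin{align*}
		U \cap V^0 \qquad \text{and} \qquad (U+V^0) \cap V^1 .
	\end{align*}
	Both are non-zero at time $0$, hence at all times.

	The track $U$ is complementary to the tight track $W^0$ of weight $\rho-e$.
	By Proposition~\ref{prop:potentials}(b) and~(d), this implies $\mu(U_k) \ge e \ge \nu(U_k)$ for all $k \le j$.
	Using Proposition~\ref{prop:cut}(b) twice, we obtain
	\begin{align*}
		e \le \mu(U_0) \le \nu(U_M) \le \mu(U_{j-M}) \le \nu(U_j) \le e .
	\end{align*}
	So the block $(U_M,\dots,U_{j-M})$ is tight and has weight $e$.
	Lemma~\ref{lem:modular}(b) shows that, on the same range of times,
	the kernels and the ranges form tight tracks whose weights add up to $e$.
	Both weights are positive, so one of them lies between $1$ and $e/2$.
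	By Step~3, the length of these tracks is
	\begin{align*}
		j-2M \ge \ell-2p-4r ,
	\end{align*}
	as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
	Assume that there is a non-trivial tight track of length at least $12n$, and call its weight $e_0$.
	As long as the current track has length at least $4n$,
	Lemmas~\ref{lem:krylov} and~\ref{lem:frame} let us replace it with a non-trivial tight track of at most half the weight.
	Let $e_0,e_1,\dots$ be the resulting weights and put $p_i := \rho/e_i$.
	Then $p_{i+1} \ge 2p_i$ and $p_i \le n$.

	In the step from $e_i$ to $e_{i+1}$ the length drops by at most $2p_{i+1}$ if Lemma~\ref{lem:krylov}(i) is used,
	and by at most $2p_{i+1} + 4n/p_i$ if Lemma~\ref{lem:frame} is used.
	Over any finite number of steps, the terms $2p_{i+1}$ add up to at most $2n(1+\frac12+\frac14+\dots) = 4n$.
	Lemma~\ref{lem:frame} is only used when $p_i \ge 2$,
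	so the terms $4n/p_i$ add up to at most $4n(\frac12+\frac14+\dots) = 4n$.
	Hence the length never falls below $4n$ and the process never stops.
	This is impossible, because the weights are positive integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $V_0 \neq 0$ be a subspace of $H$ and put $V_k := \tau^kV_0$.
	Since $M \le n$, Propositions~\ref{prop:potentials} and~\ref{prop:cut}(b) give
	\begin{align*}
		1 \le \mu(V_k) \le \nu(V_{k+n}) \le \mu(V_{k+13n}) \qquad \text{for all } k \ge 0 .
	\end{align*}
	If we had $\mu(V_k) = \mu(V_{k+13n}) < \rho$,
	then $(V_{k+n},\dots,V_{k+13n})$ would be a non-trivial tight track of length $12n$.
	Theorem~\ref{thm:tight} rules this out.
	So $\mu(V_k)$ increases at least once in every $13n$ steps until it reaches $\rho$.

	For $k := 13n(\rho-1)$ we conclude that $\mu(V_k) = \rho$.
	Then $\nu(V_{k+n}) = \rho$, which means that $V_{k+n} = H$.
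	As $V_0 \neq 0$ was arbitrary,
	\begin{align*}
		\gamma(T) \le 13n(\rho-1)+n \le 13n^2 .
	\end{align*}
	This completes the proof.
\end{proof}

The bound passes to subalgebras.
The following corollary covers all finite-dimensional $C^*$-algebras and,
through their embedding into complex matrices of twice the size, the Hermitian matrices over the quaternions.

\begin{corollary}
	Let $Y \subseteq X$ be a real subspace that contains the identity matrix and is closed under taking squares.
	Then the cone $Y_+ := Y \cap X_+$ in $Y$ satisfies $\gamma(Y_+) \le 13n^2$.
\end{corollary}

\begin{proof}
	Let $P$ be the orthogonal projection of $X$ onto $Y$ for the trace inner product, and let $x \in X_+$.
	The negative part $y$ of $Px$ is a polynomial in $Px$, so it lies in $Y$.
	Hence $-\trace(y^2) = \trace(y\,Px) = \trace(yx) \ge 0$, and thus $y=0$.
	So $P$ is positive, and it preserves the trace.
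	Consequently $P$ maps $X_+ \setminus \{0\}$ onto $Y_+ \setminus \{0\}$.
	The interior of $Y_+$ in $Y$ consists of its invertible elements.
	If $S$ is primitive on $Y$, then $(SP)^k = S^kP$ shows that $SP$ is primitive on $X$ with the same exponent.
	Now apply Theorem~\ref{thm:main}.
\end{proof}

We have not tried to optimize the constant $13$,
and we do not know the exact maximal exponent of the positive semidefinite cone for any $n \ge 3$.

\end{document}
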